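\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spin}{\operatorname{sp}}
\newcommand{\vep}{\varepsilon}

\title[Recovering a process from its Lyapunov exponents]
{Recovering a process from its Lyapunov exponents:\\ The optimal dimension}
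\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a totally ergodic stationary process on a finite alphabet is
determined, among all stationary processes, by the top Lyapunov exponents of the
products of positive $3\times 3$ matrices that it drives. The dimension is
optimal: because of the trace identities of Fricke and Horowitz, the statement
fails for $2\times 2$ matrices, even for mixing Markov measures. The same
conclusion holds for every ergodic process with full support or with an
irrational letter frequency. As an application, such geodesic currents on a free
group are determined by their lengths in Anosov representations of dimension $6$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and statements}

Let $\cA=\{1,\dots,k\}$ with $k\ge 2$, and let $\sigma$ be the shift map on
$\Sigma=\cA^\ZZ$. A tuple $A=(A_a)_{a\in\cA}$ of $d\times d$ matrices and a
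$\sigma$-invariant probability $\mu$ have a \emph{top Lyapunov exponent}
$$
\lambda(\mu,A)=\lim_{n\to\infty}\frac1n\int\log\|A_{x_0}A_{x_1}\cdots
A_{x_{n-1}}\|\,d\mu(x).
$$
Denote by $\cP_d$ the set of tuples whose entries are all strictly positive.

We are concerned with an inverse problem: \emph{how large must $d$ be for the
function $\lambda(\mu,\cdot)$ on $\cP_d$ to determine $\mu$?} For $d=1$ this
function records the frequencies of the letters and nothing else. The frequency of
a longer word can be detected by matrices that simulate an automaton looking for
that word, but their size grows with the length of the word. We are going to show
that, for totally ergodic measures, the answer is exactly $d=3$, whatever the size
of the alphabet. First we describe the measures to which the result applies.

\subsection{Words and weights}\label{ss.words}

Given a word $u=u_0\cdots u_{m-1}$, we write $|u|=m$ and
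$A_u=A_{u_0}\cdots A_{u_{m-1}}$, and we let $[u]$ be the set of $x\in\Sigma$ with
$x_0\cdots x_{m-1}=u$. The word is \emph{allowed} for $\mu$ if $\mu([u])>0$. In
particular, the empty word is allowed. A \emph{weight} is a function
$g:\cA\to\RR$. It extends to words by $g(u)=g(u_0)+\dots+g(u_{m-1})$, and it is
\emph{centered} if $\int g(x_0)\,d\mu(x)=0$.

\begin{definition}\label{d.oscillating}
An ergodic probability $\mu$ is \emph{oscillating} if there is a centered weight
$g$ such that the set $\{g(u): u \text{ is allowed}\}$ has no largest element.
\end{definition}

The set in the definition may be bounded, as it is for Sturmian measures. Recall
that $\mu$ is \emph{totally ergodic} if it is ergodic for every power $\sigma^q$,
$q\ge1$. All weakly mixing measures have this property. We shall see in
Lemma~\ref{l.criterion} that an ergodic $\mu$ is oscillating in each of the
following cases:
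\begin{itemize}
\item[(a)] $\mu$ is totally ergodic and is not the Dirac mass at a fixed point;
\item[(b)] some letter has irrational frequency;
\item[(c)] $\mu$ has full support.
\end{itemize}

\subsection{Statement of main result}\label{ss.statement}

\begin{maintheorem}\label{t.main}
Let $\mu$ be totally ergodic or oscillating, and let $\nu$ be any
$\sigma$-invariant probability. If $\lambda(\mu,A)=\lambda(\nu,A)$ for all $A$ in a
subset of $\cP_3$ with positive Lebesgue measure, then $\mu=\nu$.

This is false with $\cP_2$ in the place of $\cP_3$: there are two distinct mixing
measures $\mu$ and $\nu$ such that $\lambda(\mu,\cdot)=\lambda(\nu,\cdot)$ on the
whole of $\cP_2$.
\end{maintheorem}

No Markov or Gibbs property is required of $\mu$, which may have zero entropy and
minimal support. The measure $\nu$ need not be ergodic. It follows from the theorem
that, given countably many totally ergodic measures, Lebesgue almost every single
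tuple $A\in\cP_3$ assigns different exponents to all of them.

The problem is the counterpart, for stationary processes, of a classical question
about traces. If $\mu$ is carried by a periodic orbit $\cdots uuu\cdots$, then
$|u|\lambda(\mu,A)$ is the logarithm of the spectral radius of $A_u$.
Horowitz~\cite{Ho72} found arbitrarily large families of non-conjugate elements of
a free group that have the same trace in every representation into $\SL(2,\CC)$.
Whether such pairs exist in dimension three and higher is a folklore question,
studied by Lawton, Louder, McReynolds~\cite{LLM17}; see also
Kapovich~\cite[Problem~10.9]{Ka26}. It is shown in~\cite{LLM17} that each conjugacy
class is distinguished from all the others by a representation whose dimension
depends on the class. On the other hand, Das, Kabiraj~\cite{DK26} used the
Amitsur--Levitzki identity to produce linear relations between the traces of
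distinct conjugacy classes in every fixed dimension. For matrices of rank one the
exponent depends only on the frequencies of pairs of letters, see Altschuler,
Parrilo~\cite{AP19}. We have not found the stationary version of the question
stated in print, nor any result in dimension three for non-periodic processes.

Let us be clear about what is not proved. A periodic measure of period greater than
one is neither totally ergodic nor oscillating. So Theorem~\ref{t.main} does not
answer the question about traces of finite words in dimension three. What it shows
is that any failure of uniqueness in dimension three, for an ergodic process,
requires a periodic factor along which the letter counts have bounded discrepancy.

In Appendix~\ref{s.app} we deduce a similar statement for geodesic currents on free
groups, in dimension $6$. There we do not claim that the dimension is optimal.

\subsection{Outline of the proof}\label{ss.outline}

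An entry of a product of $3\times3$ matrices is a sum over paths in the set of
states $\{1,2,3\}$. We give spin $+1$ to the states $1,2$ and spin $-1$ to the state
$3$, and we choose matrices in which a large parameter $\tau$ multiplies the energy
of an Ising chain. The external field of the chain at the site $n$ is a weight
$h(x_n)$, and each change of spin costs a constant $K$. In Section~\ref{s.ground} we
show that, as $\tau\to\infty$, the spins freeze in a ground state $s(x)$. The
intervals on which $s(x)$ is constant cut the sequence $x$ into finite words, which
we call runs. The rule for cutting depends only on $h$ and $K$, and so it is the
same for $\mu$ and for $\nu$.

The ground state of the random field Ising chain is a familiar object. Its walls are
the alternating extrema introduced by Neveu, Pitman~\cite{NP89}. See Fisher,
Le~Doussal, Monthus~\cite{FLM01} and, for rigorous results with independent fields,
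Collin, Giacomin, Hu~\cite{CGH24}. Since our fields are merely stationary, we
establish the facts that we need directly, by a Peierls argument.

Inside a run of spin $+1$ the path is still free to move between the states $1$ and
$2$. We use this freedom to encode the whole word $u$ of the run in one real number
$\xi_u$. One entry $t$ of the matrices acts only when the path enters such a run.
The main step, Proposition~\ref{p.inversion}, says that \emph{the derivative of the
Lyapunov exponent with respect to $t$ converges to the Stieltjes transform of the
distribution of the numbers $\xi_u$.} Hence $\mu$ and $\nu$ have the same frequency
of runs with any given word.

This determines the frequency of every word, up to an error proportional to the
density of the walls. In Section~\ref{s.sparse} we use Definition~\ref{d.oscillating}
to choose $h$ and $K$ so that this density is positive and as small as we wish. The
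proof is completed in Section~\ref{s.proof}.

\section{Preliminary observations}

\subsection{Measures on paths}\label{ss.paths}

Let $A\in\cP_d$ and $x\in\Sigma$. Consider integers $M<N$ and non-zero vectors
$w,w'\in\RR^d$ with non-negative entries, the \emph{boundary conditions}. They
define a probability on the paths $\pi=(\pi_M,\dots,\pi_N)$ with values in
$\{1,\dots,d\}$, proportional to
\begin{equation}\label{eq.finite}
w(\pi_M)\prod_{n=M}^{N-1}A_{x_n}(\pi_n,\pi_{n+1})\ w'(\pi_N).
\end{equation}

By a theorem of Birkhoff~\cite{Bi57}, a positive matrix maps the non-negative cone
to a set of finite diameter for the Hilbert projective metric, and it is a strict
contraction for that metric. The constants are uniform on compact sets of positive
matrices. Therefore the directions of the row $w^TA_{x_M}\cdots A_{x_{p-1}}$ and of
the column $A_{x_q}\cdots A_{x_{N-1}}w'$ converge, as $M\to-\infty$ and
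$N\to+\infty$, to the directions of positive vectors $l_p(x)$ and $r_q(x)$ that do
not depend on $w$ and $w'$. It follows that the measures \eqref{eq.finite} converge
to a probability $P_x$ on $\{1,\dots,d\}^\ZZ$ whose marginal on any interval $[p,q]$
is proportional to
\begin{equation}\label{eq.marginal}
l_p(x)(\pi_p)\prod_{n=p}^{q-1}A_{x_n}(\pi_n,\pi_{n+1})\ r_q(x)(\pi_q).
\end{equation}
On each fixed interval the convergence is uniform in $x$, in the boundary
conditions, and in $A$ on compact subsets of $\cP_d$. In particular, the marginals
of $P_x$ depend continuously on $x$. Moreover, $P_{\sigma x}$ is the image of $P_x$
under the shift.

\begin{lemma}\label{l.derivative}
Fix states $i,j$, and let $A^\theta$ be obtained from $A\in\cP_d$ by multiplying
the entry $(i,j)$ of every $A_a$ by $e^\theta$. For every invariant probability
$\nu$,
$$
\frac{d}{d\theta}\lambda(\nu,A^\theta)\Big|_{\theta=0}
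=\int P_x(\pi_{-1}=i,\ \pi_0=j)\,d\nu(x).
$$
\end{lemma}

\begin{proof}
Take the norm of a matrix to be the sum of the absolute values of its entries, and
let
$\lambda_N(\theta)=N^{-1}\int\log\|A^\theta_{x_0}\cdots A^\theta_{x_{N-1}}\|\,d\nu$.
Then
$$
\lambda_N'(\theta)=\frac1N\sum_{n=1}^{N}\int
P^{\theta,N}_x(\pi_{n-1}=i,\ \pi_n=j)\,d\nu(x),
$$
where $P_x^{\theta,N}$ is the measure \eqref{eq.finite} for $A^\theta$ on $[0,N]$,
with $w=w'=(1,\dots,1)$. Let $P^\theta_x$ be the limit measure for $A^\theta$. When
$n$ and $N-n$ are large, the integrand is uniformly close to
$P^\theta_{\sigma^nx}(\pi_{-1}=i,\pi_0=j)$. As $\nu$ is invariant, $\lambda_N'(\theta)$
converges to $\int P^\theta_x(\pi_{-1}=i,\pi_0=j)\,d\nu$, uniformly for
$|\theta|\le1$. Since $\lambda_N(\theta)\to\lambda(\nu,A^\theta)$, the lemma follows.
\end{proof}

We shall also use the theorem of Ruelle~\cite{Ru79} that, for every invariant
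probability $\nu$, the function $\lambda(\nu,\cdot)$ is real analytic on $\cP_d$.

\subsection{Centered weights}\label{ss.centered}

Note that, for $\mu$-almost every $x$, all the subwords of $x$ are allowed. If $\mu$
is ergodic then, in addition, every allowed word occurs in $x$ with positive
frequency.

\begin{lemma}\label{l.symmetric}
If $\mu$ is ergodic and $g$ is centered, then $\sup g(u)=\sup\,(-g(u))$, where both
suprema are over the allowed words and may be infinite.
\end{lemma}

\begin{proof}
By symmetry, it suffices to exclude that $c=\sup\,(-g)$ is finite and $g(u)>c$ for
some allowed $u$. If so, $u$ is non-empty, since $c\ge0$. For almost every $x$ there
are disjoint occurrences of $u$ starting at positions $0\le n_1<n_2<\cdots$ with
$n_j=O(j)$. The words between them have weight at least $-c$. So the sum of $g(x_n)$
over $n_1\le n<n_{j+1}$ is at least $j(g(u)-c)$. But this sum is $o(j)$, by the
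ergodic theorem.
\end{proof}

\begin{lemma}\label{l.criterion}
An ergodic probability that satisfies one of the conditions {\rm(a)}, {\rm(b)},
{\rm(c)} in Section~\ref{ss.words} is oscillating.
\end{lemma}

\begin{proof}
In all three cases there is a letter $a$ whose frequency $\alpha=\mu([a])$ is in
$(0,1)$. In case (b) we choose it with $\alpha$ irrational. Let $g(a)=1-\alpha$ and
$g(b)=-\alpha$ for $b\ne a$. This weight is centered. In case (c) it is unbounded on
the allowed words $a\cdots a$, and we are done.

Suppose that $g$ attains a maximum $\Omega$ at an allowed word $u$. Then $u$ is
non-empty, because $g(a)>0$. For a typical $x$, define $S:\ZZ\to\RR$ by $S(0)=0$ and
$S(n+1)-S(n)=g(x_n)$. By Lemma~\ref{l.symmetric}, any two values of $S$ differ by at
most $\Omega$. If $u$ occurs at the position $n$ then $S(n+|u|)=S(n)+\Omega$, and so
$S(n)$ is the minimum of $S$. Thus, if $u$ occurs at both $n$ and $n'$ then
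$S(n)=S(n')$, which implies that $(n'-n)\alpha$ is an integer.

It follows that $\alpha$ is rational, which excludes (b). Let $q\ge2$ be its
denominator in lowest terms. We have shown that $\mu([u]\cap\sigma^{-n}[u])=0$ unless
$q$ divides $n$. So almost no point of $[u]$ ever visits $\sigma^{-1}[u]$ under
iteration by $\sigma^q$. Hence $\sigma^q$ is not ergodic, which excludes (a).
\end{proof}

\section{Convergence to a ground state}\label{s.ground}

Throughout this section and the next one, $h$ is a weight and $K>0$ is a constant
such that
\begin{equation}\label{eq.independent}
h(1),\dots,h(k),K \quad\text{are linearly independent over }\QQ.
\end{equation}
Intervals are finite non-empty intervals of $\ZZ$, and
$h(x,J)=\sum_{n\in J}h(x_n)$. We say that $x\in\Sigma$ \emph{drifts} if
$$
\liminf_{|J|\to\infty,\ 0\in J}\ \frac{|h(x,J)|}{|J|}>0 .
$$
Since $h$ is bounded, the site $0$ may be replaced by any other one in this
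condition. So the drifting points form a $\sigma$-invariant Borel set.

\subsection{Ground states}

The \emph{energy} of a configuration $s\in\{-1,+1\}^{[-N,N]}$ is
$$
H_N(x,s)=\sum_{n=-N}^{N-1}\Big(h(x_n)\,\mathbf 1[s_n=+1]
-K\,\mathbf 1[s_n\ne s_{n+1}]\Big).
$$
Our sign convention is that ground states maximize it. Suppose $s$ has a constant
value $s_J$ on an interval $J=[p,q]$ with $-N<p\le q<N$. Reversing the spins on $J$
lowers the energy by
\begin{equation}\label{eq.delta}
\Delta(x,s,J)=s_J\,h(x,J)+K\,s_J\,(s_{p-1}+s_{q+1}).
\end{equation}
This number does not depend on $N$. By \eqref{eq.independent}, it is never zero.

\begin{definition}
A sequence $s\in\{-1,+1\}^\ZZ$ is a \emph{ground state} for $x$ if
$\Delta(x,s,J)>0$ for every interval $J$ on which $s$ is constant.
\end{definition}

\begin{lemma}\label{l.ground}
Every $x\in\Sigma$ has a ground state. If $x$ drifts, $s$ is a ground state for $x$,
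and $n\in\ZZ$, then there is $\gamma>0$ such that $\Delta(x,s,J)\ge\gamma|J|$ for
every interval $J\ni n$ on which $s$ is constant.
\end{lemma}

\begin{proof}
Take a maximizer of $H_N(x,\cdot)$ for each $N$, and let $s$ be a pointwise limit of
a subsequence. Then $\Delta(x,s,J)\ge0$ for every interval $J$ on which $s$ is
constant, and equality is impossible. This proves the first claim. For any ground
state we have $\Delta(x,s,J)=|\Delta(x,s,J)|\ge|h(x,J)|-2K$. If $x$ drifts, this
gives the second claim for all long intervals $J\ni n$. There are only finitely many
other ones, and for each of them $\Delta(x,s,J)$ is positive.
\end{proof}

\subsection{A family of matrices}

Define the spin of a state by $\spin(1)=\spin(2)=+1$ and $\spin(3)=-1$. For $t>0$ and
$a\in\cA=\{1,\dots,k\}$, let
\begin{equation}\label{eq.B}
B_a=\begin{pmatrix}1&1&2\\ a&a+1&2a+1\\ t&1&1\end{pmatrix}.
\end{equation}
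For $\tau>0$, define $A^{\tau,t}\in\cP_3$ by
\begin{equation}\label{eq.A}
A^{\tau,t}_a(i,j)=B_a(i,j)\,\exp\Big(\tau\,h(a)\,\mathbf 1[\spin(i)=+1]
-\tau K\,\mathbf 1[\spin(i)\ne\spin(j)]\Big).
\end{equation}
Let $P^{\tau,t}_x$ be the corresponding measures on paths. Writing
$\spin(\pi)=(\spin(\pi_n))_n$, the mass of a path $\pi$ on $[-N,N]$ is
\begin{equation}\label{eq.mass}
\prod_{n=-N}^{N-1}A^{\tau,t}_{x_n}(\pi_n,\pi_{n+1})
=e^{\tau H_N(x,\spin(\pi))}\prod_{n=-N}^{N-1}B_{x_n}(\pi_n,\pi_{n+1}).
\end{equation}

\begin{proposition}\label{p.freeze}
Suppose that $x$ drifts and $s$ is a ground state for $x$. For every $n\in\ZZ$ and
$t>0$,
$$
\lim_{\tau\to\infty}P^{\tau,t}_x\big(\spin(\pi_n)\ne s_n\big)=0.
$$
\end{proposition}

\begin{proof}
Let $N>|n|$, and consider the measure \eqref{eq.finite} on $[-N,N]$ with the end
points $\pi_{-N}$ and $\pi_N$ fixed at states of spins $s_{-N}$ and $s_N$. Let $\pi$
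be a path with these end points and with $\spin(\pi_n)\ne s_n$. Define
$J(\pi)=[p,q]$ to be the largest interval containing $n$ such that
$$
s_m=s_n \quad\text{and}\quad \spin(\pi_m)=-s_n \qquad\text{for all } m\in[p,q].
$$
By the choice of the end points, $-N<p\le q<N$. Let $\pi'$ be the path that agrees
with $\pi$ outside $J=J(\pi)$ and, on $J$, is equal to $1$ if $s_n=+1$ and to $3$ if
$s_n=-1$.

If $m=p-1$ or $m=q+1$ then, by maximality, either $s_m=-s_n$ or $\spin(\pi_m)=s_n$.
In both cases $s_n\spin(\pi_m)\ge s_ns_m$. So, by \eqref{eq.delta} and
Lemma~\ref{l.ground},
$$
H_N(x,\spin(\pi'))-H_N(x,\spin(\pi))=\Delta(x,\spin(\pi'),J)
\ge\Delta(x,s,J)\ge\gamma|J|.
$$
Let $C$ be the ratio between the largest and the smallest of the entries of the
matrices $B_a$. In the last product in \eqref{eq.mass}, at most $|J|+1$ factors
change when $\pi$ is replaced by $\pi'$. Hence the mass of $\pi$ is at most
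$C^{|J|+1}e^{-\tau\gamma|J|}$ times the mass of $\pi'$.

For a given $J$, the map $\pi\mapsto\pi'$ is at most $2^{|J|}$-to-one on the paths
with $J(\pi)=J$. There are $m$ intervals of length $m$ that contain $n$. Therefore
the probability that $\spin(\pi_n)\ne s_n$ is at most
$$
\sum_{m\ge1}m\,2^m\,C^{m+1}e^{-\tau\gamma m}.
$$
This bound does not depend on $N$. The convergence in Section~\ref{ss.paths} is
uniform in the boundary conditions, and so the bound holds for $P_x^{\tau,t}$ as
well. It tends to zero as $\tau\to\infty$.
\end{proof}

\begin{corollary}\label{c.unique}
A drifting point $x$ has a unique ground state $s(x)$. The map $x\mapsto s(x)$ is
Borel and commutes with the shift. Replacing $h$ by $-h$ replaces $s(x)$ by $-s(x)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p.freeze}, any ground state satisfies
$s_n=\lim_{\tau\to\infty}\int\spin(\pi_n)\,dP_x^{\tau,1}$. This gives uniqueness and
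measurability. The other claims follow from uniqueness and \eqref{eq.delta}.
\end{proof}

\section{Frequencies of runs}\label{s.runs}

For a non-empty word $u$ of length $m$, let $E_u^+$ be the set of drifting points
$x\in[u]$ such that
$$
s_{-1}(x)=-1,\qquad s_0(x)=\dots=s_{m-1}(x)=+1,\qquad s_m(x)=-1.
$$
Define $E_u^-$ in the same way, with the signs reversed. We say that a \emph{run}
with word $u$ starts at the origin if $x\in E_u^+\cup E_u^-$. These sets depend on
$h$ and $K$, but not on $t$. Let
$$
W=\{x\in\Sigma: x \text{ drifts and } s_{-1}(x)\ne s_0(x)\}
$$
be the set of points with a \emph{wall} at the origin.

We call $(h,K)$ \emph{regular} for an invariant probability $\nu$ if $K>0$,
condition \eqref{eq.independent} holds, and $\nu$-almost every point drifts. By
Poincar\'e recurrence, $\nu$-almost every point of $W$ has another wall to the right
of the origin. So the sets $E_u^\pm$ form a partition of $W$, up to a $\nu$-null set.

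\subsection{An inversion formula}

Let
$$
M_a=\begin{pmatrix}1&1\\ a&a+1\end{pmatrix},\qquad
\mathbf e=\begin{pmatrix}1\\1\end{pmatrix},\qquad
\xi_u=\frac{(M_u\mathbf e)_2}{(M_u\mathbf e)_1}.
$$
Thus the first two rows of the matrix \eqref{eq.B} consist of the block $M_a$
followed by the column $M_a\mathbf e$.

\begin{lemma}\label{l.code}
The numbers $\xi_u$ belong to $[1,k+1]$, and distinct words give distinct numbers.
\end{lemma}

\begin{proof}
The empty word gives the value $1$, and $\xi_{au}=a+\xi_u/(1+\xi_u)$ for every letter
$a$ and word $u$. So $\xi_{au}$ is not an integer, its integer part is $a$, and its
fractional part determines $\xi_u$. Now use induction on the length.
\end{proof}

\begin{proposition}\label{p.inversion}
If $(h,K)$ is regular for $\nu$ then, for every $t>0$,
$$
\lim_{\tau\to\infty}\frac{\partial}{\partial t}\lambda(\nu,A^{\tau,t})
=\sum_u\frac{\nu(E_u^+)}{t+\xi_u},
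$$
where the sum is over all non-empty words.
\end{proposition}

\begin{proof}
The parameter $t$ appears only as a factor of the entry $(3,1)$. So, by
Lemma~\ref{l.derivative},
$$
t\,\frac{\partial}{\partial t}\lambda(\nu,A^{\tau,t})=\int\Phi_\tau\,d\nu,
\qquad\text{where}\quad \Phi_\tau(x)=P_x^{\tau,t}(\pi_{-1}=3,\ \pi_0=1).
$$
If $x$ drifts and $(s_{-1}(x),s_0(x))\ne(-1,+1)$, then $\Phi_\tau(x)\to0$, by
Proposition~\ref{p.freeze}. Almost every other point belongs to some $E_u^+$.

Let $x\in E_u^+$ and $m=|u|$. Consider the event $G$ that $\pi_{-1}=\pi_m=3$ and
$\pi_0,\dots,\pi_{m-1}\in\{1,2\}$. By Proposition~\ref{p.freeze}, its
$P_x^{\tau,t}$-probability tends to $1$. Let us use \eqref{eq.marginal} on the
interval $[-1,m]$. The two boundary factors and the exponential factors from
\eqref{eq.A} are the same for all paths in $G$. So, conditionally on $G$, the
probability of $(\pi_0,\dots,\pi_{m-1})$ is proportional to
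$$
B_{x_{-1}}(3,\pi_0)\prod_{n=0}^{m-2}M_{u_n}(\pi_n,\pi_{n+1})\
(M_{u_{m-1}}\mathbf e)_{\pi_{m-1}}.
$$
Summing over $\pi_1,\dots,\pi_{m-1}$ gives $t\,(M_u\mathbf e)_1$ if $\pi_0=1$, and
$(M_u\mathbf e)_2$ if $\pi_0=2$. Hence
$$
P_x^{\tau,t}(\pi_0=1\mid G)=\frac{t}{t+\xi_u}\quad\text{for every }\tau,
$$
and $\Phi_\tau(x)$ converges to this number. Since $0\le\Phi_\tau\le1$, the
proposition follows by bounded convergence.
\end{proof}

\begin{corollary}\label{c.runs}
Suppose that $\lambda(\mu,\cdot)=\lambda(\nu,\cdot)$ on $\cP_3$, and that $(h,K)$ is
regular for both $\mu$ and $\nu$. Then $\mu(E_u^+)=\nu(E_u^+)$ and
$\mu(E_u^-)=\nu(E_u^-)$ for every non-empty word $u$.
\end{corollary}

\begin{proof}
The signed measure $\eta=\sum_u(\mu(E_u^+)-\nu(E_u^+))\,\delta_{\xi_u}$ on $[1,k+1]$
has total variation at most $2$. By Proposition~\ref{p.inversion},
$\int(t+\xi)^{-1}d\eta(\xi)=0$ for all $t>0$. Expanding in powers of $1/t$ for
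$t>k+1$, we see that all the moments of $\eta$ vanish. By the Weierstrass
approximation theorem, $\eta=0$. In view of Lemma~\ref{l.code}, this is the first
equality. The pair $(-h,K)$ is also regular for both measures. By
Corollary~\ref{c.unique}, the first equality for $(-h,K)$ is the second one for
$(h,K)$.
\end{proof}

\subsection{From runs to cylinders}

\begin{proposition}\label{p.cylinders}
In the setting of Corollary~\ref{c.runs}, suppose that $\mu$ is ergodic and
$\mu(W)>0$. Then, for every non-empty word $v$,
$$
|\mu([v])-\nu([v])|\le(|v|-1)\,\mu(W).
$$
\end{proposition}

\begin{proof}
The sets $\sigma^j(E_u^\pm)$ with $0\le j<|u|$ are pairwise disjoint: each one
prescribes the sign, the word, and the position of the run that contains the origin.
Since $\mu$ is ergodic and $\mu(W)>0$, almost every point has walls on both sides of
the origin. So the union of these sets has full $\mu$-measure. By
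Corollary~\ref{c.runs} and invariance, each of them has the same measure for $\mu$
and for $\nu$. In particular, their union also has full $\nu$-measure.

If $j+|v|\le|u|$ then $\sigma^j(E_u^\pm)$ is either contained in $[v]$ or disjoint
from it. So it makes the same contribution to $\mu([v])$ and to $\nu([v])$. For each
$u$ and each sign there are at most $|v|-1$ other values of $j$. The corresponding
sets have total measure at most $(|v|-1)\mu(W)$, for each of the two probabilities.
So their contributions to $\mu([v])$ and to $\nu([v])$ both lie between $0$ and
$(|v|-1)\mu(W)$.
\end{proof}

\section{Existence of sparse walls}\label{s.sparse}

This is the only place where Definition~\ref{d.oscillating} is needed.

\begin{proposition}\label{p.sparse}
Let $\mu$ be oscillating and $\nu$ be any invariant probability. For every $N\ge1$
there is a pair $(h,K)$, regular for both $\mu$ and $\nu$, such that
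$0<\mu(W)\le 2/N$.
\end{proposition}

\begin{lemma}\label{l.regular}
For any invariant probability $\nu$, Lebesgue almost every pair
$(h,K)\in\RR^k\times(0,\infty)$ is regular for $\nu$.
\end{lemma}

\begin{proof}
Condition \eqref{eq.independent} fails only on countably many hyperplanes. By the
ergodic theorem, for $\nu$-almost every $x$ the forward and the backward frequencies
of each letter $a$ exist and have a common value $p_a(x)$. Then $h(x,J)/|J|$
converges to $\sum_a h(a)p_a(x)$ as $|J|\to\infty$ with $0\in J$. The vector
$(p_a(x))_a$ is non-zero, and so this limit vanishes only for $h$ in a hyperplane. By
Fubini's theorem, for almost every $h$ the limit is non-zero at $\nu$-almost every
point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.sparse}]
Allowed words are understood with respect to $\mu$. Let $g$ be as in
Definition~\ref{d.oscillating}, and let $\Omega\in(0,+\infty]$ be its supremum over
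the allowed words. As this supremum is not attained, there is $K_0>0$ such that
$$
\max\{g(u): u\text{ is allowed and }|u|\le N\}<2K_0<\Omega .
$$
By Lemma~\ref{l.symmetric}, there are allowed words $u^+$ and $u^-$ with
$g(u^+)>2K_0$ and $g(u^-)<-2K_0$. We have written finitely many strict inequalities.
So, by Lemma~\ref{l.regular}, there is a pair $(h,K)$ close to $(g,K_0)$ which is
regular for both $\mu$ and $\nu$ and satisfies
\begin{gather}
h(u)<2K \quad\text{for every allowed $u$ with } |u|\le N,\label{eq.short}\\
h(u^+)>2K \quad\text{and}\quad h(u^-)<-2K.\label{eq.long}
\end{gather}

Almost every $x$, with respect to $\mu$, contains both $u^+$ and $u^-$. If $s(x)$
were identically $+1$ then, taking $J$ to be an occurrence of $u^-$, we would get
$\Delta(x,s(x),J)=h(u^-)+2K<0$, by \eqref{eq.long}. If $s(x)$ were identically $-1$
then an occurrence of $u^+$ would give $\Delta(x,s(x),J)=-h(u^+)+2K<0$. Both
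contradict the definition of a ground state. So almost every $x$ has a wall
somewhere, and therefore $\mu(W)>0$.

Next, suppose $\mu(E_u^+)>0$. Then $u$ is allowed. Taking $x\in E_u^+$ and
$J=[0,|u|-1]$, we get $0<\Delta(x,s(x),J)=h(u)-2K$. By \eqref{eq.short}, this implies
$|u|>N$. The sets $\sigma^j(E_u^+)$ with $0\le j<|u|$ are pairwise disjoint, and so
$\sum_u\mu(E_u^+)\le1/N$. In other words, the event $(s_{-1},s_0)=(-1,+1)$ has
probability at most $1/N$. The event $(s_{-1},s_0)=(+1,-1)$ has the same probability,
because $s_{-1}$ and $s_0$ have the same distribution. Hence $\mu(W)\le2/N$.
\end{proof}

\section{Proof of the main theorem}\label{s.proof}

\subsection{Dimension three}

Let $\mu$ and $\nu$ be as in the first part of Theorem~\ref{t.main}. The function
$\lambda(\mu,\cdot)-\lambda(\nu,\cdot)$ is real analytic on the connected open set
$\cP_3$ and vanishes on a set of positive measure. So it vanishes identically.

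Suppose that $\mu$ is oscillating. Propositions~\ref{p.cylinders} and~\ref{p.sparse}
give
$$
|\mu([v])-\nu([v])|\le\frac{2(|v|-1)}{N}
$$
for every non-empty word $v$ and every $N\ge1$. Hence the two measures agree on all
the sets $[v]$. Being invariant, they are equal.

By Lemma~\ref{l.criterion}, the only other case is that $\mu$ is the Dirac mass at a
fixed point $\cdots aaa\cdots$. Multiplying the matrix $A_a$ by $2$ adds
$\mu([a])\log2$ to $\lambda(\mu,A)$ and $\nu([a])\log2$ to $\lambda(\nu,A)$. So
$\nu([a])=\mu([a])=1$, and again $\nu=\mu$.

\subsection{Dimension two}

We use only the letters $1$ and $2$. Let $\bar u$ denote the word $u$ read backwards.
We recall the classical identity (see~\cite{Ho72})
\begin{equation}\label{eq.reverse}
\tr A_u=\tr A_{\bar u}\quad\text{for all $2\times2$ matrices $A_1$, $A_2$.}
\end{equation}
Indeed, by the Cayley--Hamilton theorem, $\tr A_u$ is a polynomial in $\tr A_1$,
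$\tr A_2$, $\tr A_1A_2$, $\det A_1$, $\det A_2$. These five numbers do not change when
both matrices are transposed, and this operation replaces $A_u$ by the transpose of
$A_{\bar u}$.

For a fixed $A\in\cP_2$, the ratios between the entries of $A_u$ are bounded
independently of the non-empty word $u$. So the norm may be replaced by the trace in
the definition of $\lambda(\mu,A)$. Let $\mu$ be an invariant probability on
$\{1,2\}^\ZZ\subset\Sigma$, and let $\bar\mu$ be its time reversal, defined by
$\bar\mu([u])=\mu([\bar u])$. Then \eqref{eq.reverse} gives
$\lambda(\mu,\cdot)=\lambda(\bar\mu,\cdot)$ on $\cP_2$.

It remains to find a mixing $\mu$ with $\bar\mu\ne\mu$. Let $u=112122$, and note that
$\bar u=221211$ is not a cyclic permutation of $u$. Let $\mu_0$ be the invariant
probability on the periodic orbit of $u$, and let $\mu_1$ be the uniform Bernoulli
measure on $\{1,2\}^\ZZ$. Take $\mu$ to be the Markov measure with memory $5$ that
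agrees with $(\mu_0+\mu_1)/2$ on the words of length $6$. All these words have
positive probability, and so $\mu$ is mixing. Then $\bar\mu$ is mixing too. Finally,
$\mu([u])=1/12+1/128$ whereas $\bar\mu([u])=1/128$. This finishes the proof of
Theorem~\ref{t.main}.

\appendix

\section{An application to free groups}\label{s.app}

Let $F$ be the free group on $a_1,\dots,a_r$, with $r\ge2$. Take
$\cA=\{a_1^{\pm1},\dots,a_r^{\pm1}\}$ as the alphabet, and let $X\subset\Sigma$ be the
set of sequences with $x_{n+1}\ne x_n^{-1}$ for all $n$. Invariant probabilities on
$X$ are the same as normalized oriented geodesic currents on $F$; see
Kapovich~\cite{Ka06}. A representation $\rho:F\to\GL(d,\RR)$ gives a tuple
$(\rho(a))_{a\in\cA}$, and we write $\lambda(\mu,\rho)$ for its exponent. This is the
length of the current $\mu$ in the representation $\rho$.

The representation is \emph{projective Anosov} if the ratio of the second to the
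first singular value of $\rho(\gamma)$ decays exponentially with the word length of
$\gamma$. See Bochi, Potrie, Sambarino~\cite{BPS19} for the equivalence with the usual
definition.

\begin{maintheorem}\label{t.currents}
Let $\mu$ and $\nu$ be invariant probabilities on $X$, with $\mu$ totally ergodic or
oscillating. If $\lambda(\mu,\rho)=\lambda(\nu,\rho)$ for every projective Anosov
representation $\rho:F\to\GL(6,\RR)$, then $\mu=\nu$.
\end{maintheorem}

An ergodic measure whose support is $X$ is oscillating, by the argument used for case
(c) of Lemma~\ref{l.criterion}. So the theorem applies to every ergodic current with
full support.

\begin{proof}
Choose pairwise non-proportional vectors $v_a\in\RR^2$, $a\in\cA$. Let $\phi_a$ be the
linear form with $\phi_a(v_a)=1$ and $\phi_a(v_{a^{-1}})=0$, and let
$\Pi_a=v_a\phi_a$. Then $\Pi_a$ and $\Pi_{a^{-1}}$ are complementary projections, and
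$\phi_a(v_b)\ne0$ whenever $b\ne a^{-1}$. Given a tuple $A\in\cP_3$ of invertible
matrices and $T>0$, define
$$
\rho_T(a)=T\,A_a\otimes\Pi_a+T^{-1}(A_{a^{-1}})^{-1}\otimes\Pi_{a^{-1}},
\qquad a\in\cA.
$$
Then $\rho_T(a)\rho_T(a^{-1})=\id$, and so $\rho_T$ is a representation of $F$ on
$\RR^3\otimes\RR^2$.

Let $R_a$ be the matrix with columns $v_a+\delta v_{a^{-1}}$ and
$v_a-\delta v_{a^{-1}}$, and let $Q_a=\id\otimes R_a$. Both rows of
$R_a^{-1}\Pi_aR_b$ are equal to
$$
\tfrac12\big(\phi_a(v_b)+\delta\phi_a(v_{b^{-1}}),\
\phi_a(v_b)-\delta\phi_a(v_{b^{-1}})\big).
$$
Fix $\delta>0$ so small that these entries are non-zero and have the sign
$\vep_{ab}$ of $\phi_a(v_b)$, for all $b\ne a^{-1}$. For such pairs $(a,b)$, the matrix
$$
C^T_{ab}=\vep_{ab}\,T^{-1}Q_a^{-1}\rho_T(a)\,Q_b
$$
converges, as $T\to\infty$, to the positive matrix
$C^\infty_{ab}=\vep_{ab}\,A_a\otimes(R_a^{-1}\Pi_aR_b)$. For every $x\in X$,
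$$
\rho_T(x_0)\cdots\rho_T(x_{n-1})
=\pm\,T^n\,Q_{x_0}\,C^T_{x_0x_1}\cdots C^T_{x_{n-1}x_n}\,Q_{x_n}^{-1}.
$$
When $T$ is large, the finitely many matrices $C^T_{ab}$ are positive. By Birkhoff's
contraction theorem, their products of length $n$ map the positive cone to a cone
whose aperture is exponentially small in $n$. So $\rho_T$ is projective Anosov.

The ratios between corresponding entries of $C^T_{ab}$ and $C^\infty_{ab}$ tend to
$1$. By positivity, the exponent of the products of the $C^T_{ab}$ tends to the
exponent of the products of the $C^\infty_{ab}$, for any invariant probability on $X$.
Up to sign and to the factors $Q_{x_0}$ and $Q_{x_n}^{-1}$, the latter products are
$$
\big(A_{x_0}\cdots A_{x_{n-1}}\big)\otimes
\Big(v_{x_0}\phi_{x_{n-1}}\prod_{j=0}^{n-2}\phi_{x_j}(v_{x_{j+1}})\Big).
$$
Consequently,
$$
\lim_{T\to\infty}\big(\lambda(\mu,\rho_T)-\log T\big)
=\lambda(\mu,A)+\int\log|\phi_{x_0}(v_{x_1})|\,d\mu(x),
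$$
and likewise for $\nu$. By hypothesis, the right hand side is the same for $\mu$ and
for $\nu$. When all the $A_a$ are equal, its first term does not depend on the
measure. So the two integrals coincide. It follows that
$\lambda(\mu,A)=\lambda(\nu,A)$ for every tuple $A\in\cP_3$ of invertible matrices,
and Theorem~\ref{t.main} gives $\mu=\nu$.
\end{proof}

\end{document}
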